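# Critical exponents of graphs are linear in the clique number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the critical exponent for entrywise powers preserving positive semidefiniteness on a graph $G$ lies between $\omega(G)-2$ and $C\omega(G)$. Here $\omega$ is the clique number and $C$ is an absolute constant. The best previous general upper bound was the treewidth. As a consequence we answer a question of Guillot, Khare and Rajaratnam: a class of graphs forces entrywise positivity preservers to be absolutely monotonic if and only if its clique numbers are unbounded. Both results follow from a decomposition theorem: a Hadamard power of order $O(\omega(G))$ of any positive semidefinite matrix with pattern $G$ is a sum of positive semidefinite matrices supported on cliques.

## 1. Introduction

Let $G$ be a finite simple graph with vertex set $V$, clique number $\omega$ and chromatic number $\chi$. Edgeless graphs are trivial for our purposes, so we assume $\omega\ge2$. Let $\mathbb P_G$ be the cone of real positive semidefinite (PSD) matrices $A=(a_{ij})_{i,j\in V}$ with $a_{ij}=0$ whenever $i\ne j$ are nonadjacent. Write $f[A]=(f(a_{ij}))$, let $\circ$ denote the entrywise product, and put
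$$\phi_p(x)=|x|^p,\qquad \psi_p(x)=\operatorname{sgn}(x)|x|^p,\qquad \phi_0=1,\quad\psi_0=\operatorname{sgn}.$$

The *critical exponent* $\mathrm{CE}(G)$ is the infimum of the $p>0$ such that $A^{\circ q}\succeq0$ for all $q\ge p$ and all entrywise nonnegative $A\in\mathbb P_G$. Using $\phi_q[A]$ or $\psi_q[A]$ and all $A\in\mathbb P_G$ defines $\mathrm{CE}^\phi(G)$ and $\mathrm{CE}^\psi(G)$. Both are at least $\mathrm{CE}(G)$.

### Previous results

FitzGerald and Horn [FH] proved that $\mathrm{CE}(K_n)=n-2$, and Hiai [Hi] extended the upper bound to $\phi_p$ and $\psi_p$. Guillot, Khare and Rajaratnam [GKR2] introduced critical exponents of graphs. For chordal graphs they showed that all three equal $r(G)-2$, where $r(G)\in\{\omega,\omega+1\}$ is the largest $r$ such that $G$ contains $K_r$ minus an edge as a subgraph. They also treated cycles and bipartite graphs, and posed the problem for general graphs.

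Bouthat and Guillot [BG] recently showed that the chordal formula fails in general and that $\mathrm{CE}(G)$ need not be an integer. They proved the sharp bounds $2$ for triangle-free graphs and $3$ for planar graphs. They also obtained the upper bound in the best general estimate I know,
$$r(G)-2\le \mathrm{CE}(G)\le \operatorname{tw}(G),$$
where $\operatorname{tw}$ is the treewidth. For almost all graphs on $n$ vertices, the two sides have orders $\log n$ and $n$. These results give no uniform bound for $K_4$-free graphs, or even for 3-colourable graphs.

A second problem comes from Schoenberg's theorem, which says that a function preserving positivity entrywise on all complete graphs is absolutely monotonic. Guillot, Khare and Rajaratnam [GKR1] showed that this fails for trees. They raised "the question of exactly when absolute monotonicity is necessary when preserving positivity for an arbitrary class of graphs".

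### New results

**Theorem A.** There is an absolute constant $C$ such that, for every graph $G$, each of $\mathrm{CE}(G)$, $\mathrm{CE}^\phi(G)$ and $\mathrm{CE}^\psi(G)$ lies in $[\omega-2,\ C\omega]$.

Thus almost all graphs on $n$ vertices have critical exponent $\Theta(\log n)$. Also, approximating $\mathrm{CE}(G)$ within a factor $n^{1-\varepsilon}$ is NP-hard for every $\varepsilon>0$, because this is so for the clique number [Z].

Following [GKR1], let $f_G[A]$ be obtained by applying $f$ on the diagonal and the edges, leaving zeros elsewhere. It equals $f[A]$ when $f(0)=0$.

**Theorem B.** Let $\mathcal G$ be a class of graphs, and let $I=[0,\tau)$ or $(-\tau,\tau)$ with $0<\tau\le\infty$. The following are equivalent.

1. Every $f:I\to\mathbb R$ such that $f_G[A]\succeq0$ for all $G\in\mathcal G$ and all $A\in\mathbb P_G$ with entries in $I$ is given on $I$ by a power series with nonnegative coefficients.
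2. $\sup_{G\in\mathcal G}\omega(G)=\infty$.

A matrix is *supported on* $S\subseteq V$ if it vanishes outside $S\times S$. Let $\mathcal C_G$ be the cone of sums of PSD matrices supported on cliques of $G$. It is classical that $\mathbb P_G=\mathcal C_G$ exactly when $G$ is chordal [AHMR]. Our main tool is a substitute that holds for every graph.

**Theorem C.** There is an absolute integer $C_0$ such that $A^{\circ k}\in\mathcal C_G$ for every graph $G$, every $A\in\mathbb P_G$ and every integer $k\ge C_0\omega$.

Large Hadamard powers of a fixed generic PSD matrix were known to split into $2\times2$ blocks [JMP], with an exponent depending on the matrix. In Theorem C the exponent depends neither on the matrix nor on its size.

The constants $C$ and $C_0$ given by the proof are large, so we also prove explicit bounds.

**Theorem D.** For every graph $G$,
$$\mathrm{CE}^\phi(G),\ \mathrm{CE}^\psi(G)\le\min\{2\chi-2,\ \omega^2+\omega-4\},\qquad \mathrm{CE}(G)\le\lceil 3\chi/2\rceil-2 .$$
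For every $q\ge2$ there is a graph with $\omega=\chi=q$ and $\mathrm{CE}^\phi=2q-2$. For this graph, the conclusion of Theorem C fails for every positive integer $k<\omega$.

### Method

We use a theorem of Hiai [Hi] on small blocks (Lemma 1). Its mechanism goes back to [FH]. One iterates
$$f(a)-f(b)=(a-b)\int_0^1f'(b+t(a-b))\,dt\tag{1}$$
and applies the Schur product theorem. Each step trades one derivative, or one unit of the exponent, for a factor that vanishes at a chosen index. The families $\phi_p$ and $\psi_p$ are exchanged at each step.

Applied to the whole matrix, this costs one unit per vertex. We work with clusters of nearly parallel Gram vectors, each of which has at most $\omega$ members. A Gaussian construction splits a Hadamard power into cluster pieces, up to an exponentially small error. Kergin interpolation on each cluster, which also iterates (1), bounds that error in the Loewner order, however close to singular the matrix is. The error can then be absorbed exactly.

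## 2. Schur factors

Let $\mathcal F_s$ be the cone of sums of PSD matrices each supported on at most $s$ indices. These are the matrices of *factor width* at most $s$. Both $\mathcal F_s$ and $\mathcal C_G$ are closed under diagonal congruence and under Schur multiplication by PSD matrices. After deleting zero rows and rescaling, we may therefore assume in Theorems C and D that $A$ has unit diagonal. We write $A_S$ for the principal submatrix on $S$.

We use the following result.

**Hiai's theorem** [Hi, Theorem 5.1(i)]. If $s\ge2$ and $p\ge s-2$, then $\phi_p[X]$ and $\psi_p[X]$ are PSD for every real PSD matrix $X$ of order at most $s$.

**Lemma 1.** Let $A\succeq0$ and $A^{\circ k}\in\mathcal F_s$, where $k\ge1$ and $s\ge2$ are integers. Then $\phi_p[A]\succeq0$ and $\psi_p[A]\succeq0$ for all $p\ge k+s-2$.

*Proof.* Each of $\phi_p,\psi_p$ has the form $x^kf(x)$ with $f\in\{\phi_{p-k},\psi_{p-k}\}$. Write $A^{\circ k}=\sum_S X^S$, where $X^S\succeq0$ is supported on $S$ and $|S|\le s$. By Hiai's theorem $f[A_S]\succeq0$. Hence each $X^S\circ f[A]$ is PSD, and so is their sum. ∎

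**Lemma 2.**

(a) If $N\succeq0$ and $N_S\in\mathcal F_s$, then $N$ is a sum of PSD matrices each having at most $s$ nonzero rows indexed by $S$.

(b) If $N\succeq0$, the sets $S_1,\dots,S_q$ partition $V$, and $N_{S_l}\in\mathcal F_{s_l}$ for each $l$, then $N^{\circ q}\in\mathcal F_{s_1+\dots+s_q}$.

(c) If $X\in\mathcal F_s$ and $A\in\mathbb P_G$, then $X\circ A^{\circ s}\in\mathcal C_G$.

*Proof.* (a) Write $N_S=\sum X_l$, with each $X_l\succeq0$ supported on at most $s$ indices. Put $L=N_{V\times S}N_S^+$, where $+$ denotes the pseudoinverse. The range of $X_l$ lies in that of $N_S$, so $LX_lL^T$ restricts to $X_l$ on $S$. The remainder $N-LN_SL^T$ is a Schur complement. It is PSD and its rows in $S$ vanish.

(b) Decompose the $l$-th factor by (a) with $S=S_l$, and expand the product.

(c) Let $X\succeq0$ be supported on a set $S$ containing two nonadjacent vertices $i,j$. Since $A_{\{i,j\}}\in\mathcal F_1$, part (a) writes $A$ as a sum of PSD matrices each vanishing in row $i$ or row $j$. So $X\circ A$ is a sum of PSD matrices supported on proper subsets of $S$. Induct on $|S|$. ∎

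**Proof of Theorems A and B, assuming Theorem C.** Since $\mathcal C_G\subseteq\mathcal F_\omega$, Lemma 1 gives the upper bound in Theorem A with $C=C_0+1$. The lower bound follows from $\mathrm{CE}(K_\omega)=\omega-2$ by padding matrices with zeros.

Suppose the clique numbers in $\mathcal G$ are bounded. By Theorem A, $\phi_p$ preserves positivity on every $G\in\mathcal G$ for all large $p$. Taking $p$ nonintegral shows that statement 1 of Theorem B fails.

Suppose they are unbounded. Padding with zeros shows that any $f$ as in statement 1 preserves positivity on PSD matrices of every order with entries in $I$. By the Schoenberg–Rudin–Vasudeva theorem, such a function is a power series with nonnegative coefficients. See [Hi, Theorem 4.1] for $(-\tau,\tau)$ and [GKR1, Section 2] for $[0,\tau)$. ∎

## 3. Three inequalities

The first is a Bessel inequality for graphs of bounded clique number. The induction on neighbourhoods is in the spirit of Alon and Kahale's bound for the Lovász theta function [AK].

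**Lemma 3.** Let $w\ge1$ be an integer. Let $(v_j)$ be unit vectors in a Euclidean space, indexed by the vertices of a graph with clique number at most $w$, and suppose nonadjacent vertices have orthogonal vectors. Then for every unit vector $x$,
$$\sum_j|\langle x,v_j\rangle|^{w+1}\le w .$$

*Proof.* For $w=1$ this is Bessel's inequality. Let $w\ge2$. Choose a unit vector $x$ at which the sum attains its maximum $T$, which we may assume is positive. Put $x_j=\langle x,v_j\rangle$. The Lagrange condition is
$$\sum_j|x_j|^{w-1}x_jv_j=Tx .$$
Choose $i$ with $\mu=|x_i|$ maximal, so that $0<\mu\le1$. Taking the inner product with $v_i$ gives
$$T\mu\le\mu+\mu\sum_{j\sim i}|x_j|^{w-1}|\langle v_i,v_j\rangle| .$$
The neighbours of $i$ induce a graph with clique number at most $w-1$. By induction, $\sum_{j\sim i}|x_j|^w$ and $\sum_{j\sim i}|\langle v_i,v_j\rangle|^w$ are both at most $w-1$. Hölder's inequality now gives $T\le1+(w-1)$. ∎

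The second is the lower bound for Schur products of Vybíral [V] and Khare [Kh].

**Lemma 4.** Let $f_j,p_j$ $(1\le j\le s)$ be vectors in a real Hilbert space, and put $h_j=\langle f_j,p_j\rangle$. Then
$$\big(\langle f_j,f_l\rangle\langle p_j,p_l\rangle\big)_{j,l}\succeq s^{-1}hh^T .$$

*Proof.* For $\xi\in\mathbb R^s$, the operator $T=\sum\xi_jf_j\otimes p_j$ has rank at most $s$. Hence $(\operatorname{tr}T)^2\le s\|T\|_{\rm HS}^2$, which is the claim. ∎

**Standing notation for the rest of Section 3 and for Section 4.** Fix $A_0\in\mathbb P_G$ with unit diagonal and put $A=A_0\circ A_0$. Write $a_{ij}=\langle v_i,v_j\rangle\ge0$ with unit vectors $v_i\in\mathbb R^n$.

Let $\Gamma\subseteq V$ with $|\Gamma|\le\omega$. Apply Lemma 4 with $f_j=p_j$ equal to Gram vectors of $A_0^{\circ k}$. This gives $A_\Gamma^{\circ k}\succeq\omega^{-1}\mathbf 1\mathbf 1^T$ for every integer $k\ge0$. By the Schur product theorem,
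$$A_\Gamma^{\circ l}\preceq\omega\,A_\Gamma^{\circ\omega}\qquad(l=0,1,\dots,\omega).\tag{2}$$

For a smooth scalar or Hilbert-space-valued function $f$, and a smooth scalar kernel $K$, define
$$[f]_x=\sum_{k=0}^{\omega}\frac{\|D^kf(x)\|}{k!},\qquad [K]_{x,y}=\sum_{k,l=0}^{\omega}\frac{\|D_x^kD_y^lK(x,y)\|}{k!\,l!}.$$
The norms are operator norms of multilinear maps. By Leibniz's rule these seminorms are submultiplicative under products and inner products. The kernel $\langle f(x),g(y)\rangle$ has seminorm at most $[f]_x[g]_y$.

The third inequality is where (1) is iterated. Its constant does not depend on the distances between the $v_j$.

**Lemma 5.** Let $\Gamma,\Gamma'\subseteq V$ be nonempty sets of size at most $\omega$, and let $U,U'$ be the convex hulls of their vectors. Let $\xi,\xi'\in\mathbb R^V$ be supported on $\Gamma,\Gamma'$ respectively, and put $\|\xi\|_*=(\xi^TA^{\circ\omega}\xi)^{1/2}$. For scalar $f$ smooth near $U$, and $K$ smooth near $U\times U'$,
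$$\Big|\sum_j\xi_jf(v_j)\Big|\le e^{3\omega}\,\|\xi\|_*\sup_{x\in U}[f]_x,\tag{3}$$
$$\Big|\sum_{j,l}\xi_j\xi'_lK(v_j,v_l)\Big|\le e^{7\omega}\,\|\xi\|_*\|\xi'\|_*\sup_{U\times U'}[K]_{x,y}.\tag{4}$$

*Proof.* Label $\Gamma=\{1,\dots,s\}$, restrict $f$ to $E=\operatorname{span}(v_1,\dots,v_s)$, and put $M=\sup_U[f]_x$. Write
$$\int_{[z_0,\dots,z_k]}g=\int_{t_i\ge0,\ \sum t_i\le1}g\Big(z_0+\sum_{i=1}^kt_i(z_i-z_0)\Big)\,dt .$$
The total mass is $1/k!$, and for $k=0$ the integral means $g(z_0)$. Identity (1), applied to the last vertex, gives
$$\int_{[v_1,\dots,v_k,x]}g-\int_{[v_1,\dots,v_k,v_{k+1}]}g=\Big(\int_{[v_1,\dots,v_{k+1},x]}Dg\Big)(x-v_{k+1}).$$
Put $T_k=\int_{[v_1,\dots,v_{k+1}]}D^kf$. Iterating $s$ times gives Kergin's interpolation formula [Ke, MM]: for $x\in U$,
$$f(x)=\sum_{k=0}^{s-1}T_k(x-v_1,\dots,x-v_k)+\Big(\int_{[v_1,\dots,v_s,x]}D^sf\Big)(x-v_1,\dots,x-v_s).$$
The last term vanishes at $x=v_1,\dots,v_s$.

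Each $T_k$ is a symmetric $k$-linear form on $E$ with operator norm at most $M$. Let $g$ be a standard Gaussian vector in $E$. The degree-$k$ Hermite component of $T_k(g,\dots,g)$ has squared $L^2$ norm $k!\,\|T_k\|_{\rm HS}^2$. Therefore
$$k!\,\|T_k\|_{\rm HS}^2\le M^2\,\mathbb E|g|^{2k}=M^2\prod_{l=0}^{k-1}(\dim E+2l)\le M^2(3\omega)^k,$$
and so $\|T_k\|_{\rm HS}\le e^{3\omega/2}M$.

Expanding $T_k(x-v_1,\dots,x-v_k)$ gives $2^k$ terms of the form $\langle T',x^{\otimes l}\rangle$ with $l\le k$. Since the $v_j$ are unit vectors, $\|T'\|_{\rm HS}\le\|T_k\|_{\rm HS}$. By Cauchy–Schwarz and (2),
$$\Big|\sum_j\xi_j\langle T',v_j^{\otimes l}\rangle\Big|\le\|T'\|_{\rm HS}\,(\xi^TA^{\circ l}\xi)^{1/2}\le\sqrt\omega\,e^{3\omega/2}M\|\xi\|_* .$$
There are fewer than $2^\omega$ terms in all, and $2^\omega\sqrt\omega\,e^{3\omega/2}\le e^{3\omega}$. This proves (3).

For (4), put $f(x)=\sum_l\xi'_lK(x,v_l)$. Applying (3) in the second variable to each directional derivative in $x$ gives
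$$[f]_x\le(\omega+1)e^{3\omega}\|\xi'\|_*\sup_{y\in U'}[K]_{x,y}.$$
Now apply (3) to $f$. ∎

## 4. Proof of Theorem C

We prove the following statement about $A=A_0\circ A_0$.

**Proposition 6.** There is an absolute integer $\lambda$ such that, with $m=\lambda\omega$, we have $A^{\circ(2m+\omega)}\in\mathcal F_{2\omega}$.

This says that $A_0^{\circ(4m+2\omega)}\in\mathcal F_{2\omega}$. Lemma 2(c) then gives $A_0^{\circ(4m+4\omega)}\in\mathcal C_G$. Higher powers follow by Schur multiplication. So Theorem C holds with $C_0=4\lambda+4$.

Fix $\rho=1/15$ and $\delta=\rho^2/100$. Let $\lambda\ge1/\delta$ be an integer and $m=\lambda\omega$. We write $X\lesssim Y$ if $X\le\lambda^{c\omega}Y$ for an absolute constant $c$. For example,
$$\sum_{k\le2\omega}\binom{3m}{k}\le(3e\lambda/2)^{2\omega}\lesssim1 .$$
Call $X$ *negligible* if $X\lesssim e^{-c'm}$ for an absolute constant $c'>0$. A negligible quantity is at most $(\lambda^ce^{-c'\lambda})^\omega$. It is therefore at most $2^{-\omega}$ once $\lambda$ exceeds an absolute constant.

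### Step 1. Clusters and cutoffs

Unit vectors at distance less than $\sqrt2$ have positive inner product, so their indices are adjacent or equal. Since $18\rho<\sqrt2$,
$$\text{every closed ball of radius }9\rho\text{ contains }v_j\text{ for at most }\omega\text{ indices }j.\tag{5}$$
Put
$$\Gamma_i=\{j:|v_j-v_i|\le\rho\},\qquad U_i=\operatorname{conv}\{v_j:j\in\Gamma_i\},\qquad U=\bigcup_iU_i .$$
By (5), $|\Gamma_i|\le\omega$, and each index lies in at most $\omega$ of the sets $\Gamma_i$.

Every $x\in U_i$ satisfies $|x-v_i|\le\rho$, $0<|x|\le1$, and $\langle x,v_j\rangle\ge0$ for all $j$. If $x=\sum_{j\in\Gamma_i}t_jv_j$ is a convex combination, then
$$|x-v_i|^2+\sum_jt_j|x-v_j|^2=\sum_jt_j|v_j-v_i|^2\le\rho^2 .$$
Consequently,
$$\text{for each }x\in U\text{ there is }b\in V\text{ with }|x-v_b|^2\le\rho^2/2.\tag{6}$$

Choose a smooth $\theta:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,3\rho^2/4]$, equals $0$ on $[\rho^2,\infty)$, and satisfies $|\theta^{(k)}|\le(c_1\omega)^k$ for $k\le\omega$, with $c_1$ absolute. This is the standard Ehrenpreis cutoff. To construct it, convolve the indicator of $(-\infty,7\rho^2/8]$ with $\omega$ copies of a fixed smooth compactly supported probability density, rescaled to be supported in $[-\rho^2/(8\omega),\rho^2/(8\omega)]$. The derivative bound follows by placing at most one derivative on each copy.

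Put $\theta_i(x)=\theta(|x-v_i|^2)$. For $|x|\le1$, the function $z\mapsto|z-v_i|^2-|x-v_i|^2$ has seminorm at most $5$ at $x$. Taylor expansion of $\theta$ to order $\omega$ and submultiplicativity give
$$[\theta_i]_x\le\sum_{k\le\omega}\frac{(5c_1\omega)^k}{k!}\lesssim1 .\tag{7}$$

### Step 2. An approximate decomposition

The construction borrows the idea of estimating a pure quantum state from random measurements of independent copies.

Let $g_1,\dots,g_m$ be independent standard Gaussian vectors in $\mathbb R^n$. Define the $L^2$-valued polynomial
$$P(x)=\prod_{l=1}^m\langle g_l,x\rangle,\qquad\text{so that}\qquad\langle P(x),P(y)\rangle_{L^2}=\langle x,y\rangle^m .$$
Give each vertex $a$ the random score
$$\sigma_a=1-\frac{\sqrt e}{m}\sum_{l=1}^m\cos\langle g_l,v_a\rangle .$$
Rank the vertices by score, breaking ties by a fixed order. Let $Z_a$ be the event that $a$ ranks highest in $\{b:|v_b-v_a|\le8\rho\}$. Then
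$$Z_a\cap Z_b=\varnothing\qquad\text{if }a\ne b\text{ and }|v_a-v_b|\le8\rho.\tag{8}$$
Define the smooth $L^2$-valued functions
$$F_a(x)=\theta_a(x)\,\mathbf 1_{Z_a}P(x),\qquad R(x)=P(x)-\sum_aF_a(x).$$

**Claim 1.** Uniformly for $x\in U$, we have $[P]_x\lesssim1$, and $[R]_x$ is negligible.

*Proof.* Fix $x\in U$. Put $\hat x=x/|x|$ and $W=\{a:|x-v_a|\le9\rho\}$, so that $|W|\le\omega$. Let $\mathcal B$ be the event that
$$|\sigma_a-\langle\hat x,v_a\rangle^2|>2\delta\quad\text{for some }a\in W .$$

Suppose $\mathcal B$ does not occur. Let $a$ rank highest in $W$, and take $b\in W$ as in (6). Then
$$\langle\hat x,v_b\rangle^2-\langle\hat x,v_a\rangle^2\le4\delta .$$
Since $\langle\hat x,v_b\rangle\ge1-\rho\ge1/2$ and $\langle\hat x,v_a\rangle\ge0$, it follows that $\langle\hat x,v_b-v_a\rangle\le8\delta$. Hence
$$|x-v_a|^2=|x-v_b|^2+2\langle x,v_b-v_a\rangle\le\rho^2/2+16\delta<3\rho^2/4 .$$
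Thus $\theta_a=1$ near $x$. The event $Z_a$ occurs, because all competitors of $a$ lie in $W$. For $a'\ne a$, either $|x-v_{a'}|>\rho$ and $\theta_{a'}=0$ near $x$, or $|v_a-v_{a'}|\le2\rho$ and $Z_{a'}$ fails by (8).

So $R(z)$ vanishes off $\mathcal B$ for $z$ near $x$. Since $V$ is finite, the neighbourhood of $x$ can be chosen independently of the outcome. On that neighbourhood,
$$R(z)=\Big(1-\sum_{a\in W}\theta_a(z)\mathbf 1_{Z_a}\Big)\mathbf 1_{\mathcal B}P(z).$$
By (7), $[R]_x\lesssim[\mathbf 1_{\mathcal B}P]_x$. Here the event $\mathcal B$ is held fixed when differentiating.

Let $k\le\omega$ and let $u_1,\dots,u_k$ be unit vectors. Then $D^kP(x)(u_1,\dots,u_k)$ is a sum of $k!\binom mk$ terms $|x|^{m-k}\Pi$, where
$$\Pi=\prod_{l=1}^m\langle g_l,w_l\rangle ,$$
the $w_l$ are unit vectors, and all but at most $k$ of them equal $\hat x$. Since $\|\Pi\|_{L^2}=1$, we get $[P]_x\le\sum_{k\le\omega}\binom mk\lesssim1$.

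Regard $\Pi^2$ as a probability density with respect to the Gaussian measure. Under it the $g_l$ remain independent. For unit vectors $u,v$, differentiating the Gaussian characteristic function twice gives
$$\mathbb E\big[\langle g,u\rangle^2\cos\langle g,v\rangle\big]=e^{-1/2}\big(1-\langle u,v\rangle^2\big).$$
Under the density $\Pi^2$, the mean of $\sigma_a$ is therefore $m^{-1}\sum_l\langle w_l,v_a\rangle^2$. This is within $k/m\le\delta$ of $\langle\hat x,v_a\rangle^2$.

Moreover, $\sigma_a$ is an average of $m$ independent variables, each ranging in an interval of length $2\sqrt e$. Hoeffding's inequality and a union bound over $W$ give
$$\|\mathbf 1_{\mathcal B}\Pi\|_{L^2}^2\le2\omega\,e^{-m\delta^2/(2e)} .$$
Summing over the terms gives $[\mathbf 1_{\mathcal B}P]_x\lesssim e^{-m\delta^2/(4e)}$. ∎

### Step 3. The error kernel

Put $H(x)=1-\langle R(x),P(x)\rangle_{L^2}$. By Claim 1, $[1-H]_x$ is negligible on $U$. We take $\lambda$ large enough that it is at most $1/2$. Then $H>0$ near $U$, and the identity $1/H=1+(1-H)/H$ gives $[1/H]_x\le2$ on $U$.

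Define the symmetric kernel
$$K(x,y)=\Big(\langle x,y\rangle^m-\sum_a\langle F_a(x),F_a(y)\rangle_{L^2}\Big)\frac{\langle x,y\rangle^{m+\omega}}{H(x)H(y)},\tag{9}$$
and put
$$\varepsilon_{ii'}=e^{7\omega}\sup_{U_i\times U_{i'}}[K]_{x,y}=\varepsilon_{i'i}.$$

**Claim 2.** The sum $\sum_{i'}\varepsilon_{ii'}$ is negligible, uniformly in $i$.

*Proof.* Let $x,y\in U$ and $t=\langle x,y\rangle\in[0,1]$. The kernel $\langle\cdot,\cdot\rangle-t$ vanishes at $(x,y)$ and has seminorm at most $3$ there. Its powers of order greater than $2\omega$ have seminorm zero there. For integers $M$ with $2\omega<M\le3m$, the binomial theorem gives
$$[\langle\cdot,\cdot\rangle^M]_{x,y}\le\sum_{k\le2\omega}\binom Mk3^kt^{M-k}\lesssim t^{M-2\omega}.\tag{10}$$
Now let $(x,y)\in U_i\times U_{i'}$.

*Near pairs: $|v_i-v_{i'}|\le4\rho$.* By (5) there are at most $\omega$ such $i'$. Here $|x-y|\le6\rho$.

For $a\ne b$, the kernel $\langle F_a(\cdot),F_b(\cdot)\rangle$ vanishes near $(x,y)$. This is clear if $|x-v_a|>\rho$ or $|y-v_b|>\rho$. Otherwise $|v_a-v_b|\le8\rho$ and (8) applies.

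Near $(x,y)$, the sum in (9) therefore equals $\langle P(x)-R(x),P(y)-R(y)\rangle$. So the bracket in (9) equals
$$\langle R(x),P(y)\rangle+\langle P(x),R(y)\rangle-\langle R(x),R(y)\rangle .$$
Its seminorm is negligible by Claim 1. The other factor in (9) has seminorm $\lesssim1$ by (10). Hence the near pairs contribute a negligible total.

*Far pairs: $|v_i-v_{i'}|>4\rho$.* Here $|x-y|>2\rho$, so every $\langle F_a(\cdot),F_a(\cdot)\rangle$ vanishes near $(x,y)$. Put
$$t_{ii'}=\max\{a_{jl}:j\in\Gamma_i,\ l\in\Gamma_{i'}\}.$$
Then $\langle x,y\rangle\le t_{ii'}\le1-2\rho^2$. Using (10) with $M=2m+\omega$, and then $m\ge2\omega+1$, we get
$$\varepsilon_{ii'}\lesssim t_{ii'}^{\,2m-\omega}\le(1-2\rho^2)^m\,t_{ii'}^{\,\omega+1}.$$
Each $l$ lies in at most $\omega$ of the sets $\Gamma_{i'}$. So Lemma 3 gives
$$\sum_{i'}t_{ii'}^{\,\omega+1}\le\omega\sum_{j\in\Gamma_i}\sum_{l\in V}a_{jl}^{\,\omega+1}\le\omega^3 .$$
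Hence the far pairs also contribute a negligible total. ∎

We now fix the absolute constant $\lambda$ so large that, in addition,
$$\sum_{i'}\varepsilon_{ii'}\le2^{-\omega}\le1/\omega\qquad\text{for all }i.\tag{11}$$

### Step 4. Absorbing the error

For $i\in V$, define a vector $h_i$ and matrices $M_i,Q_i$ by
$$h_i(j)=\langle F_i(v_j),P(v_j)\rangle,\qquad M_i=\big(\langle F_i(v_j),F_i(v_l)\rangle\big)_{j,l}\circ A^{\circ(m+\omega)},\qquad Q_i=h_ih_i^T\circ A^{\circ\omega}.$$
All three are supported on $\Gamma_i$, and $Q_i\succeq0$. Apply Lemma 4 on $\Gamma_i$ with $f_j=F_i(v_j)$ and $p_j=P(v_j)$, and Schur-multiply by $A^{\circ\omega}$. This gives
$$M_i\succeq Q_i/\omega.\tag{12}$$

Since $\|P(v_j)\|_{L^2}=1$, we have $\sum_ih_i(j)=H(v_j)$. Put
$$E_{ii'}=h_ih_{i'}^T\circ\big(K(v_j,v_l)\big)_{j,l},$$
so that $E_{i'i}=E_{ii'}^T$. Then (9) gives the exact identity
$$A^{\circ(2m+\omega)}=\sum_iM_i+\sum_{i,i'}E_{ii'} .$$

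For $z\in\mathbb R^V$, apply (4) with $\xi=z\circ h_i$ and $\xi'=z\circ h_{i'}$. We obtain
$$|z^TE_{ii'}z|\le\varepsilon_{ii'}\,(z^TQ_iz)^{1/2}(z^TQ_{i'}z)^{1/2}.$$
Hence
$$X_{ii'}=\tfrac12(E_{ii'}+E_{i'i})+\tfrac12\varepsilon_{ii'}(Q_i+Q_{i'})$$
is PSD. It is supported on $\Gamma_i\cup\Gamma_{i'}$, which has at most $2\omega$ elements. Finally,
$$A^{\circ(2m+\omega)}=\sum_{i,i'}X_{ii'}+\sum_i\Big(M_i-\Big(\sum_{i'}\varepsilon_{ii'}\Big)Q_i\Big).$$
By (11) and (12), each term of the last sum is PSD and supported on $\Gamma_i$. This proves Proposition 6, and with it Theorems A, B and C. ∎

## 5. Proof of Theorem D

In this section $A\in\mathbb P_G$ is any matrix with unit diagonal. A symmetric diagonally dominant matrix with nonnegative diagonal lies in $\mathcal F_2$, since it is a nonnegative combination of matrices $e_ie_i^T$ and $(e_i\pm e_j)(e_i\pm e_j)^T$.

**The bound $2\chi-2$.** On each colour class, $A$ is diagonal and so lies in $\mathcal F_1$. By Lemma 2(b), $A^{\circ\chi}\in\mathcal F_\chi$. Apply Lemma 1.

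**The bound $\omega^2+\omega-4$.** Lemma 3, applied to the neighbours of $i$, gives
$$\sum_{j\ne i}|a_{ij}|^\omega\le\omega-1 .$$
Following a classical argument of Lovász, partition $V$ into $\omega-1$ possibly empty classes so as to minimize the sum of $|a_{ij}|^\omega$ over pairs in the same class. Each vertex then has total weight at most $1$ to the other vertices of its class. Otherwise, moving it to the class where its weight is least would decrease the sum.

So $A^{\circ\omega}$ is diagonally dominant on each class. Lemma 2(b) gives $A^{\circ\omega(\omega-1)}\in\mathcal F_{2\omega-2}$. Apply Lemma 1.

**The bound $\lceil3\chi/2\rceil-2$.** Suppose $A$ is entrywise nonnegative, and let $S$ be the union of two colour classes. Then $A_S=I+B$, where $B$ is nonnegative and bipartite. The spectrum of $B$ is symmetric and bounded below by $-1$, so its spectral radius is at most $1$.

Taking a Perron vector on each irreducible block gives a positive vector $z$ with $Bz\le z$. Thus $\operatorname{diag}(z)A_S\operatorname{diag}(z)$ is diagonally dominant, and $A_S\in\mathcal F_2$.

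Pair up the colour classes, leaving one alone if $\chi$ is odd. Lemma 2(b) gives $A^{\circ\lceil\chi/2\rceil}\in\mathcal F_\chi$. Apply Lemma 1.

**Sharpness.** We use the matrix of Bhatia and Elsner [BE],
$$A=\Big(\cos\frac{(j-l)\pi}{2q}\Big)_{0\le j,l<2q}.$$
It is PSD and its entries vanish when $|j-l|=q$. So $A\in\mathbb P_G$ for the complete $q$-partite graph $G=K_{2,\dots,2}$, which has $\omega=\chi=q$.

For $p>0$, the matrix $\phi_p[A]$ is circulant. Its eigenvalue on the vector $((-1)^j)_j$ is
$$\mu(p)=\sum_{j=0}^{2q-1}(-1)^j\Big|\cos\frac{j\pi}{2q}\Big|^p=1+2\sum_{j=1}^{q-1}(-1)^j\cos^p\frac{j\pi}{2q}.$$
For $p=2,4,\dots,2q-2$, the function $j\mapsto\cos^p(j\pi/2q)$ is a combination of the characters $e^{\mathrm i\pi jl/q}$ with $|l|<q$. These are orthogonal to $(-1)^j$, so $\mu(p)=0$.

A nonzero real exponential sum with $q$ terms has at most $q-1$ real zeros, counted with multiplicity. Hence these zeros are simple and there are no others. Since $\mu(p)\to1$ as $p\to\infty$, we get $\mu<0$ on $(2q-4,2q-2)$. Together with the upper bound, this gives $\mathrm{CE}^\phi(G)=2q-2$.

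Finally, if $A^{\circ k}\in\mathcal C_G\subseteq\mathcal F_q$, then Lemma 1 forces $k+q-2\ge2q-2$. That is, $k\ge q=\omega$. ∎

## 6. What remains open

Theorem A determines the critical exponent up to a constant factor, not exactly, and the best constants remain unknown. By Theorem D, the best possible general statements in terms of $\omega$ would be $\mathrm{CE}^\phi(G)\le2\omega-2$ and $A^{\circ\omega}\in\mathcal C_G$. Theorem D proves the first of these for triangle-free graphs and for all graphs with $\chi=\omega$, including perfect graphs. I do not know whether either holds for every graph.
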